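\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Encounter-Mating Beyond Fine Balance]{The Stochastic Encounter-Mating Model\\ Beyond Fine Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how mating preferences determine the mating pattern in the stochastic encounter-mating model, with any number of types and without the fine balance condition. For Poisson firing times, we prove that the final pairing is always a uniformly random pairing modified by exchanges of partners, each of which raises the total mating rate of the two couples involved. Consequently, a statistic of the mating pattern is biased upwards in all populations if and only if it is so when just two couples remain to be formed. We characterize homogamy for every notion of similarity between types in three cases: (i) general firing times; (ii) Poisson firing times; and (iii) Bernoulli firing times. This solves a problem of G\"un and Yilmaz. We also address their question of whether the mating pattern has a formula. With Poisson firing times, its large population limit is given by quadratures when there are two types. With three types and almost any symmetric rates, it is differentially transcendental.
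\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Gimelfarb \cite{Gim} asked in 1988 how the preferences of monogamous animals shape the mating pattern, which is the table counting the pairs of each type after everybody has mated. G\"un and Yilmaz \cite{GY1} placed his two models in a common framework, the stochastic encounter-mating (SEM) model. For Poisson and Bernoulli firing times, they showed that the types of partners are uncorrelated in every population exactly when a fine balance condition holds. They solved the model under that condition, and they found the sign of the correlation when the number $k$ of types is two.

Fine balance has codimension $(k-1)^2$. Two problems about the remaining laws are posed in \cite[Section 5]{GY1}:
\begin{itemize}
\item[(I)] characterize homogamy and heterogamy when $k\ge3$;
\item[(II)] decide whether the expected mating pattern has a formula.
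\end{itemize}

We solve (I) completely. The answer is the same for every way of measuring the similarity of types: a species is homogamous if and only if its populations with two females and two males are. In the Poisson case, this is a consequence of a structure theorem which needs no assumption on the preferences. Pair all the animals at random, let these engaged couples become permanent at their own rates, and meanwhile let two engaged couples exchange partners at a rate proportional to what they would gain. We show that this procedure has the same outcome as the SEM model (Theorem \ref{exchange}). Fine balance is the case where nothing can ever be gained.

For (II), we take Poisson firing times and infinite populations. Here G\"un and Yilmaz \cite{GY2} solved the symmetric $2\times2$ case and proposed the general $2\times2$ and symmetric $3\times3$ cases as the next candidates. We solve the former by quadratures. In the latter we prove that, for almost every law, the mating pattern satisfies no algebraic ordinary differential equation in the abundance of a type (Theorem \ref{noformula}). This rules out every finite expression in elementary, elliptic and hypergeometric functions, their inverses and their primitives.

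The remainder of this section recalls the model, defines homogamy, reviews earlier work and summarizes the results. Sections \ref{gensec}, \ref{poisec} and \ref{bersec} treat (I) for general, Poisson and Bernoulli firing times. Section \ref{formsec} treats (II), and Section \ref{endsec} contains examples and open problems.

\subsection{The SEM model}\label{model}

A population has $x_i\ge0$ females of type $i$ and $y_j\ge0$ males of type $j$, where $i,j\in\{1,\ldots,k\}$ and $\sum_ix_i=\sum_jy_j=n\ge1$. We write $a,a'$ for individual females and $b,b'$ for individual males. An individual appearing as a matrix index stands for its type. A {\it pairing} of equally many females and males is a bijection between them, viewed as a set of couples. For a set $L$ of couples, $Q[L]$ is the $k\times k$ table that counts them by type.

The preferences form a matrix $P=(p_{ij})$ with entries in $(0,1]$. Each animal has a locally finite set of {\it firing times} in $(0,\infty)$. These sets are independent, and their laws depend only on sex and type. Almost surely they form a {\it proper} family, meaning that all animals of at least one sex fire infinitely often.

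We use the form of the dynamics given in \cite[Section 2.2]{GY1}. Everybody starts single. Whenever some single animal fires, a {\it round} takes place and a uniformly random pairing of the singles is drawn. Each couple $(a,b)$ containing an animal that fires in this round becomes permanent with probability $p_{ab}$, independently. All the other couples are dissolved.

Let $\mathcal L(t)$ be the list of permanent pairs at time $t$, and let $T<\infty$ be the time when the last one forms. The {\it mating pattern} is $Q(T):=Q[\mathcal L(T)]$, and we put $\bar Q:=\E[Q(T)]$. We write $Q^\circ$ for the table of a uniformly random pairing of the whole population, so $\E[Q^\circ]=xy^\top/n$.

Two cases are of special interest. In both, the law of the model is determined by a matrix $\Pi=(\pi_{ij})$.
\begin{itemize}
\item[(Poi)] Type-$i$ females and type-$j$ males fire according to Poisson processes of intensities $\alpha_i$ and $\beta_j$, and $\pi_{ij}:=p_{ij}(\alpha_i+\beta_j)>0$. When $N$ animals of each sex are single, any two singles $a,b$ form a permanent pair at rate $\pi_{ab}/N$. Every positive matrix $\Pi$ arises in this way.
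\item[(Ber)] They fire independently at each positive integer time with probabilities $\alpha_i$ and $\beta_j$, and $\pi_{ij}:=p_{ij}(\alpha_i+\beta_j-\alpha_i\beta_j)>0$. Equivalently, the singles are paired uniformly at every such time, and each couple $(a,b)$ becomes permanent independently with probability $\pi_{ab}$.
\end{itemize}
Taking $\alpha_i=0$ and $\beta_j=1$ gives Gimelfarb's individual and mass encounter models, respectively.

\subsection{Homogamy with many types}

A population is {\it panmictic} if $\bar Q=xy^\top/n$. To speak of homogamy, one must say which types count as similar. We allow any real $k\times k$ {\it similarity matrix} $S=(s_{ij})$, and we write $\langle S,M\rangle=\sum_{i,j}s_{ij}m_{ij}$.

\begin{definition}
A population is $S$-homogamous if
$$\langle S,\bar Q\rangle\ge\frac1n\langle S,xy^\top\rangle,$$
and strictly so if the inequality is strict. The species is $S$-homogamous if all of its populations are. The term $S$-heterogamous means $(-S)$-homogamous.
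\end{definition}

A metric $d$ on the types, as suggested in \cite{GY1}, corresponds to $s_{ij}=-d(i,j)$. The covariance of a female trait $f$ and a male trait $g$ corresponds to $s_{ij}=f_ig_j$. Let $I^{ij}$ denote the matrix with a single $1$ in position $ij$. For $k=2$, the homogamy of \cite{GY1} is strict $I^{11}$-homogamy.

A {\it square} is a quadruple $e=(i,i';j,j')$ of types with $i\ne i'$ and $j\ne j'$. A population {\it contains} $e$ if $x_ix_{i'}y_jy_{j'}>0$. The {\it two-couple population} of $e$ is the one with $n=2$ that contains $e$. For any matrix $S$, put
$$\Delta_eS:=s_{ij}+s_{i'j'}-s_{ij'}-s_{i'j}.$$
This quantity changes sign when $j$ and $j'$ are interchanged. Similarly, put
$$\theta_e:=(1-\pi_{ij'})(1-\pi_{i'j})-(1-\pi_{ij})(1-\pi_{i'j'}).$$
The Poisson (resp.\ Bernoulli) {\it fine balance} condition says that $\Delta_e\Pi=0$ (resp.\ $\theta_e=0$) for every square $e$.

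\subsection{Previous results and related literature}

The closest works are \cite{GY1,GY2}. In \cite{GY1}, fine balance is used to change the parameters so that every encounter leads to mating. The case $k=2$ is then handled by an induction on $n$, and Remark 2.12 there describes obstacles to a proof by coupling. The recursion for $\bar Q$ goes back to Mosteller \cite{Mos}. In \cite{GY2}, the large population limit under (Poi) is identified and related to Lotka--Volterra and replicator equations.

In economics, Becker \cite{Bec} showed that a supermodular surplus leads to assortative matching in a frictionless market. Shimer and Smith \cite{SS} showed that supermodularity alone is insufficient in their model with search frictions. Corollary \ref{becker} is a counterpart of Becker's theorem for the SEM model. It uses the concordance order, whose relation to exchanges is classical \cite{Tch}. Kalick and Hamilton \cite{KH} and Xie, Cheng and Zhou \cite{XCZ} observed in simulations that homogamy can arise without any preference for similarity. Under (Poi), the final pairing is also the stable matching for independent exponential edge costs; see \cite{ADS,HMP} for other aspects of such matchings.

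Several of our tools are borrowed. The proof of Theorem \ref{exchange} is an intertwining in the sense of Rogers and Pitman \cite{RP}. It rests on an averaging identity of the kind found by Grover \cite{Gro} for local search. Theorem \ref{berorder} uses a correlation inequality of Johnson, Leader and Long \cite{JLL}. The absence of Liouvillian first integrals for generic three-species Lotka--Volterra systems is known \cite{MO}, and we verify the instance that we need. What is new in Theorem \ref{noformula} is the statement about the mating pattern itself. The strategy of proving differential transcendence through a Galois group and the nonexistence of rational solutions is in the spirit of \cite{HS}.

\subsection{Summary of the results}

\subsubsection{General firing times}
Gimelfarb stressed that the same preferences can give different patterns under different encounter mechanisms. Theorem \ref{robust} identifies the preferences that give $S$-homogamy under all of them. The condition is that $1-p_{ij}\le(1-p_{ij'})(1-p_{i'j})$ whenever $\Delta_eS>0$.

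\subsubsection{Poisson firing times}
The exchange representation compares $Q(T)$ with $Q^\circ$ for every statistic, linear or not (Theorem \ref{twocouple}). In particular, the species is $S$-homogamous if and only if $\Delta_eS\,\Delta_e\Pi\ge0$ for all $e$, and then $\langle S,Q(T)\rangle$ stochastically dominates $\langle S,Q^\circ\rangle$. Theorem \ref{visible} shows that a departure from fine balance is visible in every population in which all types are present, with a bound that is uniform in $k$ and $n$.

\subsubsection{Bernoulli firing times}
The species is $S$-homogamous if and only if $\theta_e\,\Delta_eS\ge0$ for all $e$ (Theorem \ref{bermain}). For ordered types we again obtain stochastic domination.

\subsubsection{Formulas for the mating pattern}
Under (Poi), computing $\bar Q$ is $\#\mathrm P$-hard when $k$ is part of the input (Proposition \ref{hard}). For infinite populations, Theorem \ref{solvable} gives formulas whenever $\Pi$ is a constant plus a matrix of rank one or a positive diagonal matrix. Together with fine balance, this covers every $2\times2$ law. Theorem \ref{noformula} is the negative result for $k=3$.

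\section{General firing times}\label{gensec}

\subsection{The effect of one round}

Fix $S$. For a pair-list $L$ that leaves $N$ singles of each sex, let
$$H(L):=\langle S,Q[L]\rangle+\frac1N\sum_{a,b\ \text{single}}s_{ab},$$
where the last term is omitted if $N=0$. This is the expected total similarity when $L$ is completed uniformly at random. In particular,
\begin{equation}\label{ends}
H(\emptyset)=\frac1n\langle S,xy^\top\rangle\qquad\text{and}\qquad H(\mathcal L(T))=\langle S,Q(T)\rangle.
\end{equation}

\begin{lemma}\label{round}
Starting from $L$, pair the singles uniformly. Dissolve each new couple $(a,b)$ independently with probability $\tilde q_{ab}\in[0,1]$, which may depend on the individuals. Let $L'$ consist of $L$ and the couples that are not dissolved. Then
$$\E[H(L')]-H(L)=\sum_{\{a,a'\},\{b,b'\}}w_{aa'bb'}\,(s_{ab}+s_{a'b'}-s_{ab'}-s_{a'b})(\tilde q_{ab'}\tilde q_{a'b}-\tilde q_{ab}\tilde q_{a'b'}),$$
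where the sum is over two single females and two single males, and all the weights $w_{aa'bb'}$ are positive.
\end{lemma}

\begin{proof}
Let $\sigma$ be the pairing, and let $A$ be the set of females whose couples are dissolved. Since $H(L)=\E\langle S,Q[L\cup\sigma]\rangle$, the left-hand side is the expectation of
\begin{multline*}
\frac1{|A|}\sum_{a,a'\in A}s_{a\sigma(a')}-\sum_{a\in A}s_{a\sigma(a)}\\
=\frac1{|A|}\sum_{\{a,a'\}\subset A}\left(s_{a\sigma(a')}+s_{a'\sigma(a)}-s_{a\sigma(a)}-s_{a'\sigma(a')}\right),
\end{multline*}
read as $0$ if $A=\emptyset$. Fix $\{a,a'\}$ and $\{b,b'\}$. Each of the two pairings of these four animals is contained in $\sigma$ with probability $1/(N(N-1))$. Given either event, the number $R$ of other dissolved couples has the same law and is independent of the fate of these two couples. This gives the formula with
$$w_{aa'bb'}=\frac1{N(N-1)}\,\E\Big[\frac1{2+R}\Big].\qedhere$$
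\end{proof}

\subsection{Homogamy under every encounter mechanism}

\begin{theorem}\label{robust}
For any $P$ and $S$, the following are equivalent.
\begin{itemize}
\item[(a)] Every population is $S$-homogamous for every deterministic proper family of firing times.
\item[(b)] The species is $S$-homogamous for every choice of firing time distributions.
\item[(c)] $1-p_{ij}\le(1-p_{ij'})(1-p_{i'j})$ for every square $e=(i,i';j,j')$ with $\Delta_eS>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $q_{ij}=1-p_{ij}$. Conditioning on the firing times shows that (a) implies (b).

Assume (b), and take the two-couple population of a square with $\Delta_eS>0$. Its final pairs must have types $ij$ and $i'j'$ with probability at least $1/2$. Let type-$i$ females and type-$j$ males fire at times $1,2,\ldots$, and let all others fire at times $m+1,m+2,\ldots$. The first permanent pair decides the outcome. Hence, as $m\to\infty$, the probability in question tends to
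$$\frac{1-q_{ij}}{(1-q_{ij})+(1-q_{ij'}q_{i'j})}.$$
This gives (c).

Assume (c). Each round is of the form in Lemma \ref{round}, with $\tilde q_{ab}=q_{ab}$ if $a$ or $b$ fires and $\tilde q_{ab}=1$ otherwise. Consider a term whose similarity factor is nonzero, and label its animals so that this factor is positive. If none of the four fires, the term vanishes. Otherwise, (c) applied to $(i,i';j,j')$ and to $(i',i;j',j)$ gives
$$\tilde q_{ab}\tilde q_{a'b'}\le\max(q_{ab},q_{a'b'})\le q_{ab'}q_{a'b}\le\tilde q_{ab'}\tilde q_{a'b}.$$
So $H$ is a bounded submartingale along the rounds, and (a) follows from \eqref{ends}.
\end{proof}

\begin{remark}
If $p_{ij}=1$ for $i\ne j$, then (c) holds for each $S=-I^{ll}$. This special case is \cite[Theorem 2.10(a)]{GY1}.
\end{remark}

\section{Poisson firing times}\label{poisec}

We assume (Poi) throughout this section.

\subsection{The exchange representation}

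For a set $\sigma$ of couples, put $\pi(\sigma):=\sum_{(a,b)\in\sigma}\pi_{ab}$. An {\it exchange} replaces two couples $(a,b'),(a',b)$ with $(a,b),(a',b')$. We write $\sigma'\sim\sigma$ if $\sigma'$ comes from $\sigma$ by one exchange, and we call the exchange {\it profitable} if $\pi(\sigma')>\pi(\sigma)$.

The {\it exchange process} is a continuous-time Markov chain $(L(t),\sigma(t))$. Here $L$ is a list of permanent pairs, and $\sigma$ is a pairing of the $N=n-|L|$ remaining females and males, whose couples we call engaged. Initially $L$ is empty and $\sigma$ is uniform. There are two kinds of transitions:
\begin{itemize}
\item[(i)] an engaged couple $(a,b)$ moves from $\sigma$ to $L$ at rate $\pi_{ab}$;
\item[(ii)] $\sigma$ jumps to $\sigma'\sim\sigma$ at rate $(\pi(\sigma')-\pi(\sigma))^+/N$.
\end{itemize}

\begin{theorem}\label{exchange}
For every $\Pi$, every population and every $t\ge0$, the list $L(t)$ has the same law as $\mathcal L(t)$. Given $L(t)$, the pairing $\sigma(t)$ is uniform.

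Consequently, $\mathcal L(T)$ can be coupled with a uniformly random pairing from which it is obtained by finitely many profitable exchanges.
\end{theorem}

\begin{proof}
Let $z(L)$ be the sum of $\pi_{ab}$ over all $a,b$ that are not paired in $L$. The probabilities $\mu_t(L):=\PP(\mathcal L(t)=L)$ solve
\begin{equation}\label{fwd}
\frac d{dt}\mu_t(L)=\sum_{(a,b)\in L}\frac{\pi_{ab}}{N+1}\,\mu_t(L\setminus\{(a,b)\})-\frac{z(L)}N\,\mu_t(L).
\end{equation}
Here and below, terms divided by $N$ are omitted when $N=0$. For any pairing $\sigma$ of the singles,
\begin{equation}\label{average}
\sum_{\sigma'\sim\sigma}\left(\pi(\sigma')-\pi(\sigma)\right)=\sum_{a,a'}\left(\pi_{a\sigma(a')}-\pi_{a\sigma(a)}\right)=z(L)-N\pi(\sigma).
\end{equation}

The forward equation of the exchange process is
\begin{align*}
\frac d{dt}\nu_t(L,\sigma)&=\sum_{(a,b)\in L}\pi_{ab}\,\nu_t\big(L\setminus\{(a,b)\},\sigma\cup\{(a,b)\}\big)-\pi(\sigma)\nu_t(L,\sigma)\\
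&\quad+\frac1N\sum_{\sigma'\sim\sigma}\Big[(\pi(\sigma)-\pi(\sigma'))^+\nu_t(L,\sigma')-(\pi(\sigma')-\pi(\sigma))^+\nu_t(L,\sigma)\Big].
\end{align*}
Substitute $\nu_t(L,\sigma)=\mu_t(L)/N!$. The first sum becomes $1/N!$ times the sum in \eqref{fwd}. By \eqref{average}, the remaining terms add up to
$$-\frac{\mu_t(L)}{N!}\Big[\pi(\sigma)+\frac1N\sum_{\sigma'\sim\sigma}(\pi(\sigma')-\pi(\sigma))\Big]=-\frac{\mu_t(L)}{N!}\,\frac{z(L)}N.$$
So this $\nu_t$ solves the forward equation. It has the right initial value, and the first two claims follow by uniqueness.

The full pairing $L(t)\cup\sigma(t)$ starts uniform and changes only by profitable exchanges. Every transition increases $|L|$ or $\pi(L\cup\sigma)$, so the chain is absorbed with $\sigma=\emptyset$ after finitely many steps. Letting $t\to\infty$ gives the coupling.
\end{proof}

\begin{remark}
Under fine balance there are no transitions of the second kind. The initial couples then become permanent at independent exponential times, which recovers \cite[Theorem 3.6]{GY1}.
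\end{remark}

\subsection{Full characterization of homogamy}

In the next statement, $M$ ranges over $k\times k$ matrices with nonnegative integer entries. It should be thought of as the table of pairs that have already formed.

\begin{theorem}\label{twocouple}
For any real function $F$ of such matrices, the following are equivalent.
\begin{itemize}
\item[(a)] For every $M$ and every population, $F(M+Q(T))$ stochastically dominates $F(M+Q^\circ)$.
\item[(b)] $\E[F(M+Q(T))]\ge\E[F(M+Q^\circ)]$ for every $M$ and every two-couple population.
\item[(c)] $F(M+I^{ij}+I^{i'j'})\ge F(M+I^{ij'}+I^{i'j})$ for every $M$ and every square $e=(i,i';j,j')$ with $\Delta_e\Pi>0$.
\end{itemize}
One coupling of $Q(T)$ and $Q^\circ$ realizes the domination in (a) for all such $F$ at once.
\end{theorem}

\begin{proof}
Under (c), no profitable exchange lowers $F$. So the coupling of Theorem \ref{exchange} gives (a), and (a) implies (b). In the two-couple population of $e$,
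$$\PP\big(Q(T)=I^{ij}+I^{i'j'}\big)=\frac12+\frac{\Delta_e\Pi}{2(\pi_{ij}+\pi_{i'j'}+\pi_{ij'}+\pi_{i'j})},$$
while the same probability for $Q^\circ$ is $1/2$. So (b) implies (c).
\end{proof}

\begin{corollary}\label{poimain}
The species is $S$-homogamous if and only if $\Delta_eS\,\Delta_e\Pi\ge0$ for every square $e$. In that case, $\langle S,Q(T)\rangle$ stochastically dominates $\langle S,Q^\circ\rangle$, and a population is strictly $S$-homogamous if and only if it contains a square with $\Delta_eS\,\Delta_e\Pi>0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{twocouple} to $F=\langle S,\cdot\rangle$. If the population contains a square with positive product, label it so that both factors are positive. With positive probability, $\sigma(0)$ contains couples of types $ij'$ and $i'j$ and the first transition exchanges their partners. This strictly raises $F$. If there is no such square, then no profitable exchange changes $F$.
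\end{proof}

For $k=2$, this contains the trichotomy of \cite[Theorem 3.9]{GY1}.

Now suppose that the types are ordered by trait values $f_1<\cdots<f_k$ for females and $g_1<\cdots<g_k$ for males. For tables with the same row and column sums, the {\it concordance order} is defined by
$$M\preceq M'\quad\iff\quad\sum_{i\le l,\ j\le m}(m'_{ij}-m_{ij})\ge0\quad\text{for all }l,m.$$

\begin{corollary}\label{becker}
The following are equivalent.
\begin{itemize}
\item[(a)] $\Pi$ is supermodular, i.e., $\Delta_e\Pi\ge0$ whenever $i<i'$ and $j<j'$.
\item[(b)] In every population, there is a coupling with $Q^\circ\preceq Q(T)$.
\item[(c)] The species is $S$-homogamous for $S=(f_ig_j)$.
\end{itemize}
\end{corollary}

\begin{proof}
A profitable exchange adds $I^{ij}+I^{i'j'}-I^{ij'}-I^{i'j}$ to the table, where $\Delta_e\Pi>0$ and we may take $i<i'$. Under (a) this forces $j<j'$, so the table moves up in $\preceq$. Thus (a) implies (b). Summation by parts gives
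$$\langle S,M'-M\rangle=\sum_{l,m<k}(f_{l+1}-f_l)(g_{m+1}-g_m)\sum_{i\le l,\ j\le m}(m'_{ij}-m_{ij}),$$
so (b) implies (c). Finally, $\Delta_eS=(f_{i'}-f_i)(g_{j'}-g_j)$, so (c) implies (a) by Corollary \ref{poimain}.
\end{proof}

\subsection{Departure from panmixia in a single population}

The necessity of fine balance was proved in \cite{GY1} by looking at two-couple populations. In a larger population, the effects of different squares could conceivably cancel. We show that they cannot. Let $\pi_{\max}:=\max_{i,j}\pi_{ij}$ and
$$\hat\pi_{ij}:=\pi_{ij}-\frac{(\Pi y)_i}n-\frac{(\Pi^\top x)_j}n+\frac{x^\top\Pi y}{n^2}.$$
The matrix $\hat\Pi=(\hat\pi_{ij})$ vanishes if and only if fine balance holds.

\begin{theorem}\label{visible}
If all $x_i$ and $y_j$ are positive, then
$$\sum_{i,j}\frac{(\bar Q_{ij}-x_iy_j/n)^2}{x_iy_j/n}\ \ge\ \frac1{16\pi_{\max}^2}\sum_{i,j}\frac{x_iy_j}n\,\hat\pi_{ij}^2.$$
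In particular, if one such population is panmictic, then all populations are.
\end{theorem}

\begin{proof}
Denote the sums on the left and on the right by $\chi^2$ and $V$. The quantity $\gamma:=\langle\Pi,\bar Q-xy^\top/n\rangle$ is the expected total gain from exchanges. Therefore
$$\gamma=\int_0^\infty\E\Big[\frac1{N(t)}\sum_{\sigma'\sim\sigma(t)}\big((\pi(\sigma')-\pi(\sigma(t)))^+\big)^2\Big]dt.$$
Fix $\{a,a'\}$ and $\{b,b'\}$. In the SEM model, each single mates at rate at most $\pi_{\max}$. So none of the four is in $L(t)$ with probability at least $e^{-4\pi_{\max}t}$. Given such an $L(t)$, each of their two pairings is contained in $\sigma(t)$ with probability at least $n^{-2}$. Hence
$$\gamma\ge\frac1{4\pi_{\max}n^3}\sum_{\{a,a'\},\{b,b'\}}(\hat\pi_{ab}+\hat\pi_{a'b'}-\hat\pi_{ab'}-\hat\pi_{a'b})^2.$$
The last sum is a quarter of the sum over all ordered $(a,a',b,b')$. On expanding the square, the cross terms vanish because $\sum_a\hat\pi_{ab}=\sum_b\hat\pi_{ab}=0$. So it equals $n^2\sum_{a,b}\hat\pi_{ab}^2=n^3V$, and $\gamma\ge V/(4\pi_{\max})$.

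On the other hand, $\bar Q-xy^\top/n$ has zero row and column sums. Thus $\gamma=\langle\hat\Pi,\bar Q-xy^\top/n\rangle\le\sqrt{V\chi^2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Bernoulli firing times}\label{bersec}

We assume (Ber) throughout this section, and we write $q_{ij}=1-\pi_{ij}$.

\subsection{Full characterization of homogamy}

\begin{theorem}\label{bermain}
The species is $S$-homogamous if and only if $\theta_e\,\Delta_eS\ge0$ for every square $e$. In that case, a population is strictly $S$-homogamous if and only if it contains a square with $\theta_e\,\Delta_eS>0$.
\end{theorem}

\begin{proof}
In the two-couple population of $e$,
$$\PP\big(Q(T)=I^{ij}+I^{i'j'}\big)=\frac{1-q_{ij}q_{i'j'}}{(1-q_{ij}q_{i'j'})+(1-q_{ij'}q_{i'j})}.$$
Its difference from $1/2$ has the sign of $\theta_e$, so the condition is necessary.

Conversely, Lemma \ref{round} applies at each integer time with $\tilde q=q$. Under the condition, all of its terms are nonnegative, and \eqref{ends} gives $S$-homogamy. A square with positive product contributes a positive term in the first round. If the population contains no such square, then every term in every round is zero.
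\end{proof}

\begin{corollary}
A population in which all $x_i$ and $y_j$ are positive is panmictic if and only if the Bernoulli fine balance condition holds.
\end{corollary}

\begin{proof}
Sufficiency is \cite[Theorem 4.6]{GY1}. For necessity, put $s_{ij}=-\log q_{ij}$ when $q_{ij}>0$. When $q_{ij}=0$, let $s_{ij}$ be a positive constant exceeding twice each of these values. Then $\theta_e>0$ implies $\Delta_eS>0$. If fine balance fails, the population is therefore strictly $S$-homogamous by Theorem \ref{bermain}.
\end{proof}

\subsection{Ordered types}

Call a function on permutations {\it increasing} if it does not decrease when two entries forming an inversion are transposed. By \cite[Theorem 1]{JLL}, applied to level sets, any two increasing functions have nonnegative covariance under the uniform measure.

\begin{theorem}\label{berorder}
Let $f$ and $g$ be strictly increasing. The following are equivalent.
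\begin{itemize}
\item[(a)] $\theta_e\ge0$ whenever $i<i'$ and $j<j'$.
\item[(b)] In every population, there is a coupling with $Q^\circ\preceq Q(T)$.
\item[(c)] The species is $S$-homogamous for $S=(f_ig_j)$.
\end{itemize}
\end{theorem}

\begin{proof}
As before, (b) implies (c). By Theorem \ref{bermain}, (c) implies (a).

Assume (a), and number the animals of each sex in order of type. Let $F$ be nondecreasing for $\preceq$. Let $h(L)$ be the mean of $F(Q[L\cup\sigma])$ over all pairings $\sigma$ of the singles. Consider a round that takes $L$ to $L'$, and let $\tau$ be the set of couples dissolved in it. Then $h(L)=\E[F(Q[L'\cup\tau])]$.

Given $L'$, the law of $\tau$ on the pairings of the remaining singles is proportional to $w(\tau):=\prod_{(a,b)\in\tau}q_{ab}$. By (a), the function $-w$ is increasing. So is $\tau\mapsto F(Q[L'\cup\tau])$. The correlation inequality gives
$$\E\big[F(Q[L'\cup\tau])\,\big|\,L'\big]\le h(L').$$
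Thus $h(\mathcal L(t))$ is a bounded submartingale, and $\E[F(Q^\circ)]\le\E[F(Q(T))]$. On a finite partially ordered set, this inequality for all nondecreasing $F$ is equivalent to the existence of an ordered coupling \cite{Str}.
\end{proof}

\begin{remark}\label{fails}
The literal analogue of Theorem \ref{exchange}, with the exchanges for which $\theta_e>0$, is false. Take $k=3$ and one animal of each sex and type. Let $q_{ii}=\epsilon$, $q_{i,i+1}=1-\epsilon$ and $q_{i,i-1}=0$, with indices modulo $3$. Every exchange leading to the diagonal pairing has $\theta_e=-\epsilon^2$. So the analogue would give that pairing probability at most $1/6$. But as $\epsilon\to0$, one of the six pairings is dissolved entirely, while each of the other five ends up as the outcome once it is drawn. The probability therefore tends to $1/5$.
\end{remark}

\section{Formulas for the mating pattern}\label{formsec}

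We return to (Poi). Let $J$ denote the matrix whose entries are all $1$.

\subsection{Finite populations}

An efficient formula for $\bar Q$, valid for all $k$, would compute permanents. See \cite{ABB} for a similar result on random serial dictatorship.

\begin{proposition}\label{hard}
Computing $\bar Q$ from $k$ and a positive rational $\Pi$ is $\#\mathrm P$-hard, even if all $x_i$ and $y_j$ equal $1$.
\end{proposition}

\begin{proof}
Computing the permanent of an $m\times m$ zero-one matrix $B$ is $\#\mathrm P$-hard \cite{Val}. Label the types $0,\ldots,m$. Put $\Lambda=16m^2m!$ and $\epsilon=\Lambda^{-m-1}$. For $i,j\ge1$, let
$$\pi_{ij}=B_{ij}+\epsilon,\qquad\pi_{0j}=\Lambda,\qquad\pi_{i0}=\pi_{00}=\epsilon.$$
These numbers have polynomially many digits.

Each new pair $(a,b)$ is chosen with probability $\pi_{ab}/z(L)$. While both type-$0$ animals and $r\ge1$ others of each sex are single, we have $r\Lambda\le z(L)\le r\Lambda(1+4m/\Lambda)$. So the type-$00$ pair forms before the last step with probability at most $m\epsilon/\Lambda$. Let $p$ be the probability that it forms at the last step. Summing over the pairings of the other animals and the $m!$ orders of their formation gives
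$$(1-4m^2/\Lambda)\operatorname{per}B\le\Lambda^mp\le\operatorname{per}(B+\epsilon J)\le\operatorname{per}B+m!\,2^m\epsilon.$$
Hence $|\Lambda^m\bar Q_{00}-\operatorname{per}B|\le1/4$, and rounding recovers the permanent.
\end{proof}

\subsection{Infinite populations: solvable laws}

Suppose that the type frequencies converge to $x$ and $y$ as $n\to\infty$. By \cite[Theorems 2.1 and 2.5]{GY2}, $Q(T)/n$ converges to
\begin{equation}\label{limit}
Q^\infty_{ij}(x,y)=\pi_{ij}\int_0^\infty\frac{X_iY_j}Z\,dt,
\end{equation}
where $X(0)=x$, $Y(0)=y$, $Z=\sum_iX_i=\sum_jY_j$ and
\begin{equation}\label{ode}
\frac{dX_i}{dt}=-\frac{X_i(\Pi Y)_i}Z,\qquad\frac{dY_j}{dt}=-\frac{Y_j(\Pi^\top X)_j}Z.
\end{equation}
The total $Z$ stays positive and decays exponentially. We use these equations to define $Q^\infty(x,y)$ for all $x,y\ge0$ with equal positive sums. It is then homogeneous of degree one. In this subsection, the sums are $1$.

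\begin{lemma}\label{shift}
Write $\Pi=cJ+G$ with $c\in\mathbb R$. Let $(\xi,\eta)$ be the solution of
\begin{equation}\label{lv}
\frac{d\xi_i}{ds}=-\xi_i(G\eta)_i,\qquad\frac{d\eta_j}{ds}=-\eta_j(G^\top\xi)_j,\qquad(\xi,\eta)(0)=(x,y),
\end{equation}
on its maximal interval $[0,s^*)$, and put $t(s)=\int_0^s\sum_i\xi_i$. Then
$$Q^\infty_{ij}=\pi_{ij}\int_0^{s^*}\xi_i(s)\eta_j(s)e^{-ct(s)}\,ds.$$
\end{lemma}

\begin{proof}
The functions $\xi=e^{ct}X$ and $\eta=e^{ct}Y$ of $t$ solve \eqref{ode} with $G$ in place of $\Pi$ and $\sum_i\xi_i$ in place of $Z$. The time change $ds=dt/\sum_i\xi_i$ turns this into \eqref{lv}. It covers all of $[0,s^*)$, because $t(s)$ is finite for $s<s^*$. Now substitute in \eqref{limit}.
\end{proof}

\begin{theorem}\label{solvable}
{\rm(a)} Let $\pi_{ij}=c+f_ig_j$ with real $c,f_i,g_j$. Every $2\times2$ law that is not finely balanced has this form. Put
$$\phi(u)=\sum_ix_ie^{-f_iu},\qquad\psi(v)=\sum_jy_je^{-g_jv}.$$
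If $\phi'(0)=\psi'(0)=0$, then $Q^\infty_{ij}=\pi_{ij}x_iy_j/c$. Otherwise, let $\Gamma$ be the maximal nonsingular arc of the curve $\phi(u)=\psi(v)$ that leaves the origin in the direction $(-\psi'(0),-\phi'(0))$. Let $\omega=-du/\psi'(v)=-dv/\phi'(u)$ on $\Gamma$. Then
$$Q^\infty_{ij}=\pi_{ij}x_iy_j\int_\Gamma\exp\Big(-f_iu-g_jv-c\int_{(0,0)}^{(u,v)}\phi\,\omega\Big)\,\omega.$$

{\rm(b)} Let $\Pi=cJ+\operatorname{diag}(g_1,\ldots,g_k)$ with $c>0$ and all $g_l>0$. Put
$$w_l(s)=\frac{x_le^{g_l(x_l-y_l)s}-y_l}{x_l-y_l},$$
read as $1+g_lx_ls$ if $x_l=y_l$. Then
$$Q^\infty_{ij}=\pi_{ij}x_iy_j\int_0^\infty\frac{e^{g_i(x_i-y_i)s}}{w_i(s)w_j(s)}\prod_{l=1}^kw_l(s)^{-c/g_l}\,ds.$$
\end{theorem}

\begin{proof}
(a) For $k=2$, we have $\det(\Pi-cJ)=\det\Pi-c(\pi_{11}+\pi_{22}-\pi_{12}-\pi_{21})$. If fine balance fails, this vanishes for some $c$.

Let $(u,v)$ solve $du/ds=-\psi'(v)$ and $dv/ds=-\phi'(u)$, starting from the origin. Then $\xi_i=x_ie^{-f_iu}$ and $\eta_j=y_je^{-g_jv}$ solve \eqref{lv} on the same maximal interval. Moreover, $\sum_i\xi_i=\phi(u)$, and $\phi(u)-\psi(v)$ stays zero. Either $(u,v)$ is at rest, or it traces $\Gamma$ with $ds=\omega$. Apply Lemma \ref{shift}.

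(b) The functions $\xi_l=w_l'/(g_lw_l)$ and $\eta_l=y_l/w_l$ satisfy $\xi_l-\eta_l=x_l-y_l$ and $\eta_l'=-g_l\xi_l\eta_l$. So they solve \eqref{lv} on $[0,\infty)$, and $t(s)=\sum_lg_l^{-1}\log w_l(s)$. Apply Lemma \ref{shift} again.
\end{proof}

The constant $c$ is a rate of indiscriminate mating. The same substitution shows, for any $G$, that raising it weakens homogamy.

\begin{corollary}
Fix $x,y,S$ and $G$ with $\Delta_eS\,\Delta_eG\ge0$ for all $e$, and let $\Pi=cJ+G$. On the range of $c$ where $\Pi$ is positive, $\langle S,Q^\infty-xy^\top\rangle$ is a completely monotone function of $c$.
\end{corollary}

\begin{proof}
By \eqref{ode},
$$\frac{\pi_{ij}X_iY_j}Z+\frac d{dt}\frac{X_iY_j}Z=\frac{X_iY_j}{Z^3}\sum_{i'\ne i,\ j'\ne j}X_{i'}Y_{j'}\,\Delta_e\Pi.$$
Multiply by $s_{ij}$, sum, symmetrize in $i,i'$ and in $j,j'$, and integrate. This gives
$$\langle S,Q^\infty-xy^\top\rangle=\frac14\int_0^\infty e^{-ct}\sum_e\frac{\xi_i\xi_{i'}\eta_j\eta_{j'}}{(\sum_l\xi_l)^3}\,\Delta_eS\,\Delta_eG\,dt.$$
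As functions of $t$, $\xi$ and $\eta$ do not depend on $c$. So this is the Laplace transform of a nonnegative function.
\end{proof}

\subsection{Infinite populations: three types}

Let $k=3$ and let $\Pi$ be symmetric. We make the following assumptions.
\begin{itemize}
\item[(G1)] The entries of each row of $\Pi$ are linearly independent over $\mathbb Q$.
\item[(G2)] The products $(\pi_{11}-\pi_{12})(\pi_{22}-\pi_{23})(\pi_{33}-\pi_{13})$ and $(\pi_{22}-\pi_{12})(\pi_{33}-\pi_{23})(\pi_{11}-\pi_{13})$ have different absolute values.
\item[(G3)] $\Pi$ is invertible, and $\lambda:=(1,1,1)\,\Pi^{-1}(\pi_{11},\pi_{22},\pi_{33})^\top-1$ is irrational.
\end{itemize}
These hold for Lebesgue almost every symmetric $\Pi$. For (G3), note that $\lambda$ is a nonconstant rational function of $\Pi$: it equals $2$ at the identity $I$ and $1/2$ at $I+J$.

We consider populations with $x=y$, for which $X=Y$ at all times. By homogeneity, we may take $x=(u,v,1)$. Put $r_l=(\Pi x)_l$ and
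$$\delta:=a\,\partial_u+b\,\partial_v,\qquad a:=u(r_1-r_3),\qquad b:=v(r_2-r_3).$$
The ratios $(X_1/X_3,X_2/X_3)$ move along the orbits of $-\delta$. Fix any $i,j$ and define
$$W(u,v):=Q^\infty_{ij}(x,x),\qquad u,v>0.$$

\begin{theorem}\label{noformula}
Assume (G1)--(G3).
\begin{itemize}
\item[(a)] There is no nonempty open set on which $W$ is smooth and satisfies
$$R(u,v,W,\partial_vW,\ldots,\partial_v^pW)=0$$
for some $p\ge0$ and some nonzero complex polynomial $R$.
\item[(b)] The vector field $\delta$ has no nonconstant Liouvillian first integral.
\end{itemize}
\end{theorem}

\begin{remark}\label{meaning}
Consider the analytic functions whose partial derivatives of all orders generate a field of finite transcendence degree over $\C$. This class contains the algebraic functions, $\exp$, $\log$, the elliptic functions, and the hypergeometric functions of Gauss, Appell and Lauricella. It is closed under arithmetic, composition, solving implicit equations and integrating closed forms. The symmetric $2\times2$ formula of \cite{GY2} belongs to it, and so does the formula of Theorem \ref{solvable}(b) for $x=y$. Part (a) says that $W$ does not, even locally.

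The class does not contain every integral depending on a parameter. Such integrals appear in Theorem \ref{solvable} because the orbits have explicit equations. Part (b) closes that route, since the family of orbits cannot be described using algebraic functions, exponentials and primitives. Both obstructions persist for $k>3$, as one may take populations in which only three types are present.
\end{remark}

We begin with a differential equation for $W$. Let $D=\sum_lx_lr_l\,\partial/\partial x_l$ act on functions of $(x_1,x_2,x_3)$. If $F$ is homogeneous of degree $m$ and $f(u,v)=F(u,v,1)$, then
\begin{equation}\label{dehom}
(DF)(u,v,1)=\delta f+mr_3f.
\end{equation}
The function $V(x)=Q^\infty_{ij}(x,x)$ satisfies $V(x)=\pi_{ij}\int_0^tX_iX_j/Z+V(X(t))$ for all $t\ge0$. Differentiating at $t=0$ gives $DV=\pi_{ij}x_ix_j$. So, wherever $W$ is smooth,
\begin{equation}\label{pde}
\delta W+r_3W=\pi_{ij}x_ix_j,\qquad x=(u,v,1).
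\end{equation}

The proof of Theorem \ref{noformula} has three steps. We first show that \eqref{pde} and some related equations have no rational solutions. We deduce that the linear system satisfied by $W,\ldots,\partial_v^pW$ has a Galois group that acts transitively on its solutions. A polynomial relation for one solution would then hold for all of them, which is absurd. Let $\K=\C(u,v)$.

\begin{lemma}\label{rational}
{\rm(a)} Equation \eqref{pde} has no solution in $\K$.

{\rm(b)} If $\omega$ is a closed rational $1$-form and $\omega(\delta)$ is a polynomial of degree at most one, then $\omega$ is a $\C$-linear combination of $du/u$ and $dv/v$.
\end{lemma}

\begin{proof}
For $\alpha\in\mathbb Z^3$,
\begin{equation}\label{monomial}
Dx^\alpha=x^\alpha\sum_l(\Pi\alpha)_l\,x_l.
\end{equation}
By (G1), each map $\alpha\mapsto(\Pi\alpha)_l$ is injective on $\mathbb Z^3$. Let $\deg_l$ denote the highest power of $x_l$ in a Laurent polynomial. If $F$ is a nonzero Laurent polynomial without constant term, it follows that $DF\ne0$ and
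\begin{equation}\label{degree}
\deg_lDF=\deg_lF+1,\qquad l=1,2,3.
\end{equation}

{\it Invariant curves.} We claim that an irreducible $f\in\C[u,v]$ dividing $\delta f$ is a constant multiple of $u$ or $v$. Suppose not, and let $F$ be the homogenization of $f$, of degree $m\ge1$. No $x_l$ divides $F$. By \eqref{dehom}, $DF=(\sum_l\kappa_lx_l)F$ for some constants $\kappa_l$.

Compare the highest powers of $x_1$ on the two sides. Any monomial $x^\alpha$ of $F$ with maximal $\alpha_1$ has $(\Pi\alpha)_1=\kappa_1$. The same argument applies to the nonzero polynomials $F|_{x_2=0}$ and $F|_{x_3=0}$. By injectivity, the three exponents so obtained coincide, and hence equal $(m,0,0)$. Repeating this for each $l$, we see that $\kappa_l=m\pi_{ll}$ and that the coefficient $C_l$ of $x_l^m$ in $F$ is nonzero.

Now write $F|_{x_3=0}=\sum_hc_hx_1^{m-h}x_2^h$. By \eqref{monomial},
$$(h+1)(\pi_{12}-\pi_{11})\,c_{h+1}+(m-h)(\pi_{12}-\pi_{22})\,c_h=0,\qquad0\le h<m.$$
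Therefore $|C_2/C_1|=|(\pi_{22}-\pi_{12})/(\pi_{11}-\pi_{12})|^m$. Multiplying this by the analogous formulas for $|C_3/C_2|$ and $|C_1/C_3|$ contradicts (G2). This proves the claim.

Consequently, let $f$ be irreducible and not a multiple of $u$ or $v$. Then $\delta f/f$ has a simple pole along $f=0$. Also, if $R\in\K$ has a pole of order $d\ge1$ there, then $\delta R$ has a pole of order exactly $d+1$.

(a) By the last observation, a rational solution of \eqref{pde} is a Laurent polynomial. Its homogenization $V$ of degree one is nonzero and satisfies $DV=\pi_{ij}x_ix_j$. By \eqref{degree}, $\sum_l\deg_lV=2-3=-1$. But homogeneity of degree one forces $\sum_l\deg_lV\ge1$.

(b) Every closed rational $1$-form on $\C^2$ can be written as
$$\omega=\sum_\nu c_\nu\frac{df_\nu}{f_\nu}+dR,$$
with pairwise coprime irreducible polynomials $f_\nu$, nonzero constants $c_\nu$ and $R\in\K$; see \cite{Rup}. Since $\omega(\delta)$ has no poles, comparing pole orders shows first that $R$ is a Laurent polynomial, and then that each $f_\nu$ is a multiple of $u$ or $v$. So $\delta R$ is a polynomial of degree at most one.

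Remove the constant term of $R$, and let $F$ be its homogenization of degree zero. Then $DF$ is a linear form. If $F\ne0$, then \eqref{degree} gives $\deg_lF\le0$ for all $l$. The only monomial of degree zero with no positive exponent is the constant one. Hence $F=0$ and $dR=0$.
\end{proof}

Divide \eqref{pde} by $a$ and write it as
$$\partial W=g-\ell W,\qquad\partial:=\partial_u+A\,\partial_v,\qquad A:=\frac ba,\quad\ell:=\frac{r_3}a,\quad g:=\frac{\pi_{ij}x_ix_j}a.$$
From now on, a subscript $s$ on $A$, $\ell$, $g$ or $W$ denotes the $s$th derivative in $v$.

\begin{lemma}\label{characters}
{\rm(a)} If $f\in\K$ and $\partial f=0$, then $f\in\C$.

{\rm(b)} If $m,m'\in\mathbb Z$ and $\omega(\partial)=m\ell+m'A_1$ for a closed rational $1$-form $\omega$, then $m=m'=0$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{rational}(b), $df=c_1\,du/u+c_2\,dv/v$. Since $f$ is rational, $c_1=c_2=0$.

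(b) Direct differentiation gives
\begin{equation}\label{diverg}
aA_1=\dv\delta-\frac{\delta a}a,\qquad\text{where }\dv\delta=\partial_ua+\partial_vb.
\end{equation}
So the closed form $\omega+m'\,da/a$ takes the value $mr_3+m'\dv\delta$ on $\delta$. By Lemma \ref{rational}(b), this value lies in the span $\mathcal R$ of $r_1-r_3$ and $r_2-r_3$. Now
$$\dv\delta=(r_1-r_3)+(r_2-r_3)+(\pi_{11}u+\pi_{22}v+\pi_{33})-r_3.$$
The third bracket is $\sum_l\gamma_lr_l$ with $\gamma=\Pi^{-1}(\pi_{11},\pi_{22},\pi_{33})^\top$. Hence $\dv\delta\equiv\lambda r_3$ modulo $\mathcal R$. As $\Pi$ is invertible, $r_3\notin\mathcal R$. Therefore $m+m'\lambda=0$, and (G3) gives $m=m'=0$.
\end{proof}

Fix $p\ge1$. Differentiating $\partial W=g-\ell W$ in $v$ shows that $(W_0,\ldots,W_p)$ solves
\begin{equation}\label{system}
\partial w_s=g_s-\sum_{h=1}^s\binom shA_h\,w_{s-h+1}-\sum_{h=0}^s\binom sh\ell_h\,w_{s-h},\qquad0\le s\le p.
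\end{equation}
This system is triangular. In its $s$th equation, the coefficients of $w_s$ and, for $s\ge1$, of $w_{s-1}$ are
\begin{equation}\label{coeffs}
-(\ell+sA_1)\qquad\text{and}\qquad-\partial_v\Big(s\ell+\binom s2A_1\Big).
\end{equation}

Make the system homogeneous by replacing $g_s$ with $g_sw_{-1}$ and adding the equation $\partial w_{-1}=0$. By Lemma \ref{characters}(a), the differential field $(\K,\partial)$ has constants $\C$. We use the following facts from Picard--Vessiot theory \cite[Chapter 1]{vdPS}. There is a differential field $\LL\supset\K$ with constants $\C$, generated by a fundamental matrix of the system. The group $\mathcal G$ of its differential automorphisms over $\K$ acts as a linear algebraic group on the $(p+2)$-dimensional complex solution space. Its fixed field is $\K$.

The solutions of \eqref{system} in $\LL^{p+1}$ form the affine hyperplane $\mathcal W=\{w_{-1}=1\}$ of that space. Its direction is $\mathcal W_0=\{w_{-1}=0\}$, and $\mathcal G$ preserves both. We also use \eqref{system} to extend $\partial$ to the polynomial ring $\LL[w_0,\ldots,w_p]$. Evaluation at a solution then commutes with $\partial$.

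\begin{lemma}\label{transitive}
The group $\mathcal G$ contains every translation of $\mathcal W$.
\end{lemma}

\begin{proof}
{\it Step 1: $\mathcal G$ contains a dilation.} On the solutions with $w_{-1}=\cdots=w_{s-1}=0$, the coordinate $w_s$ satisfies $\partial w_s=-(\ell+sA_1)w_s$. So it ranges over a complex space of dimension at most one. The total dimension is $p+2$, so each of these spaces is spanned by some nonzero $\zeta_s\in\LL$. Moreover, $\zeta_s$ is a constant multiple of $\zeta_0(\zeta_1/\zeta_0)^s$. An element of $\mathcal G$ multiplies $\zeta_0$ and $\zeta_1/\zeta_0$ by constants $\chi$ and $\chi'$. Its eigenvalues on $\mathcal W_0$ are then $\chi(\chi')^s$ for $0\le s\le p$.

The homomorphism $(\chi,\chi'):\mathcal G\to(\C^*)^2$ is onto. Otherwise its image would be a proper algebraic subgroup, and $\chi^m(\chi')^{m'}=1$ on $\mathcal G$ for some integers $(m,m')\ne(0,0)$. Then $f=\zeta_0^m(\zeta_1/\zeta_0)^{m'}$ would lie in $\K$, and $\omega=-df/f$ would contradict Lemma \ref{characters}(b).

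Take an element with $(\chi,\chi')=(2,1)$. Its semisimple part $\tau$ belongs to $\mathcal G$ and acts on $\mathcal W_0$ as multiplication by $2$. So $\tau$ acts on $\mathcal W$ as $w\mapsto w^*+2(w-w^*)$ for some $w^*\in\mathcal W$.

{\it Step 2: an invariant affine subspace.} The translations in $\mathcal G$ form an algebraic subgroup of $\mathcal W_0$, hence a linear subspace $\mathcal T$. They are normal in $\mathcal G$, so $\mathcal G$ preserves $\mathcal T$. For $\rho\in\mathcal G$, the commutator $\rho\tau\rho^{-1}\tau^{-1}$ is the translation by $w^*-\rho w^*$. Thus $\rho w^*\in w^*+\mathcal T$, and $\mathcal G$ preserves $w^*+\mathcal T$.

{\it Step 3: this subspace is all of $\mathcal W$.} Suppose that $\mathcal T\ne\mathcal W_0$. Then some polynomial of degree one in $\LL[w_0,\ldots,w_p]$ vanishes on $w^*+\mathcal T$. Choose one of the form
$$R=w_s+c_{s-1}w_{s-1}+\cdots+c_0w_0+c_{-1}$$
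with $s\ge0$ minimal. By minimality, $R$ is unique. So its coefficients are fixed by $\mathcal G$ and lie in $\K$. The polynomial $\partial R+(\ell+sA_1)R$ also vanishes on $w^*+\mathcal T$. It has degree at most one and involves only $w_0,\ldots,w_{s-1}$, so it is zero.

If $s=0$, this says that $-c_{-1}$ solves \eqref{pde}, contrary to Lemma \ref{rational}(a). If $s\ge1$, put $c=c_{s-1}$ and $B=s\ell+\binom s2A_1$. By \eqref{coeffs}, the vanishing of the coefficient of $w_{s-1}$ reads
$$\partial c+A_1c=\partial_vB,\qquad\text{that is,}\qquad\partial_uc=\partial_v(B-Ac).$$
So $\omega=(B-Ac)\,du+c\,dv$ is closed, and $\omega(\partial)=B$. This contradicts Lemma \ref{characters}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noformula}]
(a) Let $W$ be smooth on a nonempty open set $O$. We may take $p\ge1$. Consider the smooth complex functions defined on dense open subsets of $O$, with two of them identified if they agree on such a subset. They form a nonzero $\K$-algebra with derivation $\partial$. The homomorphism from $\K[w_0,\ldots,w_p]$ to this algebra given by $w_s\mapsto W_s$ commutes with $\partial$. So its kernel $\mathcal I$ is a proper ideal that is stable under $\partial$. We must show that $\mathcal I=0$.

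Let $\Phi$ be a matrix whose columns are a basis of $\mathcal W_0$, and change variables by $w=w^*+\Phi c$. Then $\LL[w_0,\ldots,w_p]=\LL[c_0,\ldots,c_p]$ and $\partial c_s=0$ for all $s$. The points of $\mathcal W$ correspond to $c\in\C^{p+1}$. In this ring, every $\partial$-stable ideal is generated by polynomials in $c$ with complex coefficients \cite[Chapter 1]{vdPS}. The ideal generated by $\mathcal I$ is $\LL\otimes_\K\mathcal I$, which is proper. By the Nullstellensatz, $\mathcal I$ therefore vanishes at some point of $\mathcal W$.

The elements of $\mathcal I$ have coefficients in $\K$, so their common zero set in $\mathcal W$ is preserved by $\mathcal G$. By Lemma \ref{transitive}, it is all of $\mathcal W$. Thus each element of $\mathcal I$, written as a polynomial in $c$, vanishes on $\C^{p+1}$ and is zero.

(b) By Singer's theorem \cite{Sin}, a planar polynomial vector field with a nonconstant Liouvillian first integral has an integrating factor $\exp\int\omega$, where $\omega$ is a closed rational $1$-form. This means that $\omega(\delta)=-\dv\delta$. By \eqref{diverg}, we would have $(\omega+da/a)(\partial)=-A_1$, contrary to Lemma \ref{characters}(b).
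\end{proof}

\section{Concluding remarks and open problems}\label{endsec}

\subsubsection*{Two classical kinds of preference}

Let $p_{ij}=f_ig_j$ with $f$ and $g$ positive and strictly increasing. Then everybody prefers high types, and nobody cares about similarity. In Gimelfarb's two models, $\Delta_e\Pi$ and $\theta_e$ both equal $(f_{i'}-f_i)(g_{j'}-g_j)$. So Corollary \ref{becker} and Theorem \ref{berorder} give a coupling with $Q^\circ\preceq Q(T)$ in every population. This proves, for the SEM model with any number of types, the effect seen in the simulations of \cite{KH,XCZ}.

Next, assume (Poi) and let $\Pi=cJ+\operatorname{diag}(g_1,\ldots,g_k)$ with $g_l\ge0$, so that animals favor their own type. No profitable exchange breaks a couple of equal types. Hence one coupling gives $Q_{ll}(T)\ge Q^\circ_{ll}$ for all $l$ simultaneously.

\subsubsection*{Testing for assortative mating}

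Exact tests of independence compare an observed table with $Q^\circ$. Under (Poi), consider a test that rejects for large values of a statistic satisfying condition (c) of Theorem \ref{twocouple}. By that theorem, its rejection probability is at least its size, for every $n$. When $k=2$ and the species is homogamous, this includes the one-sided Fisher test.

\subsubsection*{Open problems}

Theorem \ref{noformula} concerns almost every symmetric law, and Theorem \ref{solvable} shows that there are exceptions. We do not have a complete list of them. Proposition \ref{hard} lets $k$ grow, so it does not exclude a formula for finite populations with $k=2$. For Bernoulli firing times, the question of formulas is open already when $k=2$. In view of Remark \ref{fails}, it also remains to describe all nonlinear statistics of the Bernoulli mating pattern that dominate their panmictic counterparts.

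\end{document}
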